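# From Hilfer Maps with Memory to Transient Chaos: Dependence on the Type of the Derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how chaos in strongly kicked Hilfer maps with memory depends on the type $\nu\in[0,1]$ of the fractional derivative. For non-integer orders $0<\mu<3$, the initial values of trapped orbits form a Cantor set. Its symbolic dynamics, Lyapunov exponents, Hausdorff dimension and escape rate do not depend on $\nu$. For $1<\mu<3$ we find the survival probability up to a bounded factor, and this law does depend on $\nu$. For the logistic map it contains a stretched exponential with exponent $\alpha=\nu(\lceil\mu\rceil-\mu)$. For the standard map there is a sharp transition at $\alpha=1/2$, where the Hausdorff measure of the trapped set becomes infinite.

## 1 Introduction

Fractional differential equations with periodic kicks can be solved exactly between the kicks. The result is a discrete map in which each new value depends on the whole past [1, 2]. Computer simulations show that the Riemann–Liouville and Caputo versions of these maps have different attractors [3]. Escape from the Riemann–Liouville standard map has also been studied numerically [4].

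The Hilfer derivative [5] joins the Riemann–Liouville derivative ($\nu=0$) to the Caputo derivative ($\nu=1$). Tarasov [6] derived the corresponding exact maps. He left open how their strange attractors and chaotic behavior change with $\nu$. We know of no earlier theorem on this question.

In this paper we answer it for the transient chaos of strongly kicked maps. Theorem 4.1 identifies the characteristics that are independent of $\nu$. The main result, Theorem 5.1, gives the survival probability and the Hausdorff measure of the trapped set up to bounded factors. Theorems 6.1 and 7.1 make the dependence on $\nu$ explicit for the logistic and standard maps proposed in [6].

Several tools come from earlier work. Edelman [7] rewrote maps with power-law memory using summable weights. Our coding of orbits is the anti-integrable construction of Aubry and Abramovici [8]; see [9] for difference equations of finite order. The use of a pressure to find dimensions and escape rates goes back to [10, 11], and Rempe-Gillen and Urbański [12] proved Bowen's dimension formula for non-autonomous iterated function systems. Differentiating a pressure by means of Dobrushin's condition follows [13, 14]. The new step is to control the pressure with a bounded error under infinite power-law memory and a non-summable forcing. The type $\nu$ becomes visible only beyond the exponential order.

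## 2 Hilfer Maps with Kicks and Summable Memory

Let $\mu\in(0,3)$ be non-integer, and put
$$N=\lceil\mu\rceil,\qquad \gamma=(1-\nu)(N-\mu),\qquad \alpha=\nu(N-\mu).$$
The Hilfer derivative is $D^{\mu,\nu}=I^{\alpha}(d/dt)^N I^{\gamma}$, where $I$ is the Riemann–Liouville integral. Consider
$$D^{\mu,\nu}Z+\Phi[Z(t-0)]\sum_{k\ge1}\delta(t/T-k)=0,\qquad \frac{d^m}{dt^m}I^\gamma Z\,(0+)=b_m\quad(0\le m<N).$$
By Theorem 2.2 of [6], the values $Z_n=Z(nT-0)$ satisfy
$$Z_n=\sum_{m=0}^{N-1}B_m n^{m-\gamma}+K\sum_{k=1}^{n-1}(n-k)^{\mu-1}\varphi(Z_k),\tag{1}$$
where $B_m=b_mT^{m-\gamma}/\Gamma(m+1-\gamma)$ and $K\varphi=-T^\mu\Phi/\Gamma(\mu)$.

We fix a smooth function $\varphi$, a number $R>0$, and data with $|B_m|\le R$ for $m\ge1$. The value $Z_1$ is an increasing affine function of $b_0$, so we label orbits by $Z_1$.

**Definition 2.1.** A *window* is a compact interval $W$ containing $q\ge2$ zeros $\bar x_1,\dots,\bar x_q$ of $\varphi$, all simple and interior, and no other zeros. Put
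$$S_n=\{Z_1:\ Z_1,\dots,Z_{n+1}\in W\},\qquad P_n=|S_n|/|W|,\qquad \mathcal C=\bigcap_n S_n .$$
We call $P_n$ the *survival probability* and $\mathcal C$ the *trapped set*.

We write
$$\varepsilon=1/K,\qquad \omega_j=(1+|j|)^{-1-\mu},\qquad E_n=\sum_{j=1}^n j^{-\mu}.$$
Then $\sum_k\omega_{j-k}\omega_{k-l}\le C\omega_{j-l}$ and $E_n=o(n)$, and $E_n$ is bounded if $\mu>1$.

Constants denoted by $C$, and those in $O(\varepsilon^j)$, depend only on $\mu,\varphi,W,R$. Other implied constants may also depend on $K,\nu,B_m$, but never on $n$ or on an itinerary. The relation $f\asymp g$ means that $f/g$ lies between positive constants. From Section 3 on, $K\ge K_0(\mu,\varphi,W,R)$, with $K_0$ large and independent of $\nu$.

Let $\mathrm{Li}_s(z)=\sum_{n\ge1}n^{-s}z^n$ and $U(z)=\mathrm{Li}_{1-\mu}(z)/z$. The zeros of such series were studied in [15]. We need only the following fact.

**Lemma 2.1.** *The function $U$ has no zeros with $|z|\le1$, $z\ne1$.*

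**Proof.** A negative power of $x>0$ is a positive mixture of exponentials $\tau^x$, $0<\tau<1$. Below, $\sigma$ denotes a finite positive measure on $(0,1)$ obtained in this way.

For $\mu<1$ the coefficients of $U$ are $(j+1)^{\mu-1}$. For $1<\mu<2$ those of $(1-z)U$ are $(\mu-1)\int_0^1(j+y)^{\mu-2}dy$. In both cases the series equals $\int(1-\tau z)^{-1}d\sigma(\tau)$, which has positive real part.

For $2<\mu<3$, the coefficient of $z^j$, $j\ge1$, in $(1-z)^2U$ is
$$(\mu-1)(\mu-2)\int_{-1}^1(1-|y|)(j+y)^{\mu-3}dy .$$
Hence $(1-z)^2U=1+\int z(1-\tau z)^{-1}d\sigma(\tau)$. This function is non-real for non-real $z$ and increases on $[-1,1)$. Its value at $-1$ is $4(1-2^\mu)\zeta(1-\mu)>0$. $\square$

**Theorem 2.1.** *Let $A(z)=1/U(z)=\sum_{j\ge0}a_jz^j$. The map (1) is equivalent to*
$$K\varphi(Z_n)=\sum_{j=0}^{n}a_jZ_{n+1-j}-e_nZ_1-r_n\qquad(n\ge1).\tag{2}$$
*The coefficients $a_j$ do not depend on $\nu$, and*
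$$a_0=1,\qquad |a_j|\le C\omega_j,\qquad |e_n|+|r_n|\le C,\qquad e_n=O(n^{-\mu}).$$
*For $\mu<1$ we have $r_n=0$. For $\mu>1$,*
$$r_n=\beta n^{\alpha-1}+O(n^{\alpha-2}),\qquad \beta=\frac{B_{N-1}\Gamma(N-\gamma)}{\Gamma(\mu)\Gamma(\alpha)},\tag{3}$$
*with $\beta=0$ when $\alpha=0$.*

**Proof.** The first sum in (1) equals $Z_1n^{-\gamma}+g_n$, where $g_n=\sum_{m\ge1}B_m(n^{m-\gamma}-n^{-\gamma})$. Multiply the generating series of (1) by $A$. This invertible operation gives (2), with
$$e_n=[z^{n+1}]\,A\,\mathrm{Li}_\gamma,\qquad r_n=[z^{n+1}]\,A\sum_{m\ge1}B_m(\mathrm{Li}_{\gamma-m}-\mathrm{Li}_\gamma).$$

We use two facts from [16, Theorems VI.3 and VI.7].

- For $s<1$, the function $\mathrm{Li}_s$ is analytic off $[1,\infty)$ and equals $\Gamma(1-s)(-\log z)^{s-1}+O(1)$ near $1$.
- Suppose a function is analytic in a disc of radius greater than $1$ with an acute sector around $[1,\infty)$ removed, and is $O(|1-z|^c)$ there as $z\to1$. Then its Taylor coefficients are $O(n^{-1-c})$.

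By Lemma 2.1 and the first fact, $A$ is analytic in such a domain and $A=O(|1-z|^\mu)$. Also $A\,\mathrm{Li}_\gamma=O(|1-z|^{\mu+\gamma-1})$. This gives the decay of $a_j$ and $e_n$. For $\mu>1$, the series defining $r_n$ equals
$$\frac{B_{N-1}\Gamma(N-\gamma)}{\Gamma(\mu)}(1-z)^{-\alpha}+O(|1-z|^{1-\alpha}),$$
which gives (3).

It remains to obtain bounds uniform in $\nu$. Clearly $|e_n|\le\sum|a_j|$. The series $A/(1-z)^{N-1}$ has summable coefficients, because $\mu>N-1$. The $(N-1)$-th differences of $g_n$ are bounded uniformly in $\gamma$. Up to a shift, $r_n$ is the convolution of these two sequences, so $|r_n|\le C$. $\square$

Thus $\nu$ enters the map only through a forcing that tends to zero. For $\mu>1$ and $\beta\ne0$ this forcing is not summable.

## 3 Pressure for Strong Kicks

Choose $u_0>0$ so that $\{x\in W:|\varphi(x)|\le u_0\}$ is the disjoint union of the images of smooth inverse branches
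$$h_i:[-u_0,u_0]\to W,\qquad h_i(0)=\bar x_i .$$
Put $\ell_i=-\log|h_i'|$. Fix $R_1\le C$ with $|r_k|+(|e_k|+1)\max_W|x|\le R_1$ for all admissible parameters. Let $\mathsf A$ be the $n\times n$ matrix $\mathsf A_{jk}=a_{j+1-k}$, where $a_i=0$ for $i<0$.

For a word $\xi\in\{1,\dots,q\}^n$ and a forcing $\rho\in[-R_1,R_1]^n$, consider
$$u=\varepsilon(\mathsf Ax-\rho),\qquad x_k=h_{\xi_k}(u_k).\tag{4}$$
The right side is a contraction of $[-u_0,u_0]^n$ in the maximum norm. So (4) has a unique solution, and $|u_k|\le C\varepsilon$. Put
$$J=\mathrm{diag}\big(h'_{\xi_k}(u_k)\big),\qquad G=(I-\varepsilon\mathsf AJ)^{-1}.$$
The Neumann series gives $|(G-I)_{jk}|\le C\varepsilon\omega_{j-k}$.

**Definition 3.1.** For $t\in[0,1]$, put
$$H_n(\xi,\rho)=n\log K+\sum_{k=1}^n\ell_{\xi_k}(u_k)+\log\det(I-\varepsilon\mathsf AJ),\qquad F_n(t,\rho)=\log\sum_\xi e^{-tH_n(\xi,\rho)} .$$

Expanding the logarithm of the determinant in traces, we obtain
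$$\frac{H_n}{n}=\log K+\frac1n\sum_k\log|\varphi'(\bar x_{\xi_k})|+O(\varepsilon)\in[\chi_-,\chi_+],\qquad\chi_\pm=\log K\pm C.\tag{5}$$

To estimate finite differences, we extend these definitions in two ways.

1. At site $k$ we replace $h_{\xi_k}$ and $\ell_{\xi_k}$ by convex combinations of the $h_i$ and of the $\ell_i$, with the same weights $\theta_k$. We denote them by $h_{(k)}$ and $\ell_{(k)}$. Words are the vertices of the resulting product of simplices.
2. We allow any matrix $\mathsf A$ obtained by multiplying some entries by a number $\tau\in[0,1]$.

The bounds on $u$ and $G$ remain valid. Let $\partial_l$ denote either $\partial/\partial\rho_l$ or a derivative $\partial_{\theta_l}$ along an edge direction of the $l$-th simplex. Put $\partial_\delta=\sum_l\partial/\partial\rho_l$.

**Definition 3.2.** A vector $v$ or a matrix $M$, depending on $(\theta,\rho)$, is *local* if, respectively,
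$$|v_j|\le C,\qquad |\partial_lv_j|\le C\omega_{j-l};$$
$$|M_{jk}|\le C\omega_{j-k},\qquad |\partial_lM_{jk}|\le C\sum_m\omega_{j-m}\omega_{m-k}\omega_{m-l}.$$

By the convolution inequality for $\omega$, locality is preserved under sums, entrywise products of vectors, matrix products, transposition and multiplication of a vector by a matrix. It is also preserved when we form a diagonal matrix from a vector or take the diagonal of a matrix.

**Lemma 3.1.** *The gradient $v=\nabla_\rho H_n$ is*
$$v=-\varepsilon G^{\top}w,\qquad w_j=\ell_{(j)}'(u_j)-\varepsilon(G\mathsf A)_{jj}h_{(j)}''(u_j).\tag{6}$$
*The objects $x$, $G$, $w$, $v/\varepsilon$, $\partial_\delta v$ and $\partial_\delta^2v$ are local. Moreover,*
$$|\partial_{\theta_l}\partial_{\theta_k}H_n|\le C\varepsilon\omega_{k-l}\qquad(k\ne l).\tag{7}$$

**Proof.** For an edge joining $i'$ to $i$, write $\Delta h=h_i-h_{i'}$ and $\Delta\ell=\ell_i-\ell_{i'}$. Differentiation of (4) gives
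$$\frac{\partial u_j}{\partial\rho_l}=-\varepsilon G_{jl},\qquad \partial_{\theta_l}u_j=\varepsilon(G\mathsf A)_{jl}\,\Delta h(u_l).$$
Thus $|\partial_lu_j|\le C\varepsilon\omega_{j-l}$. It follows that the vectors formed from $h_{(j)}(u_j)$, $\ell_{(j)}(u_j)$ or any fixed derivative of these functions are local. The identity $\partial_lG=\varepsilon G\mathsf A(\partial_lJ)G$ shows that $G$ is local.

The number $w_j$ is the partial derivative of $H_n$ with respect to $u_j$. This proves (6) and the locality of $w$ and $v/\varepsilon$. Since $\partial_\delta u=-\varepsilon G\mathbf 1$ and $\partial_\delta G=\varepsilon G\mathsf A(\partial_\delta J)G$, the $\partial_\delta$-derivatives of $v$ are built from local objects by the operations listed above.

Finally,
$$\partial_{\theta_k}H_n=\Delta\ell(u_k)-\varepsilon(G\mathsf A)_{kk}\,\Delta h'(u_k)+\varepsilon\big((G\mathsf A)^\top w\big)_k\,\Delta h(u_k).$$
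For $l\ne k$, the first term depends on $\theta_l$ only through $u_k$. The other two are $\varepsilon$ times components of local vectors. This proves (7). $\square$

Let $\mathbb E$ and $\mathrm{Cov}$ refer to the probability on words proportional to $e^{-tH_n}$. Let $\mathrm{osc}_kf$ be the largest change of $f$ under a change of the $k$-th letter.

**Lemma 3.2.** *For all functions $f,g$ of the word,*
$$|\mathrm{Cov}(f,g)|\le C\sum_{k,l}\mathrm{osc}_kf\;\omega_{k-l}\;\mathrm{osc}_lg .$$
*In particular, $|\mathrm{Cov}(v_j,v'_k)|\le C\omega_{j-k}$ for local vectors $v,v'$.*

**Proof.** We use Föllmer's covariance estimate [14] in the following form. Suppose that changing letter $l$ changes the conditional law of letter $k$, given all the others, by at most $c_{kl}$ in total variation. Suppose that $c$ is symmetric with row sums less than $1$. Then
$$|\mathrm{Cov}(f,g)|\le\sum_{k,l}\mathrm{osc}_kf\,\Big(\sum_{m\ge0}c^m\Big)_{kl}\mathrm{osc}_lg .$$
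By (7), we may take $c_{kl}=C\varepsilon\omega_{k-l}$. For small $\varepsilon$, the entries of $\sum c^m$ are at most $C\omega_{k-l}$. $\square$

**Lemma 3.3.** *Split $\xi=\xi'\xi''$ and $\rho=\rho'\rho''$ into blocks of lengths $m$ and $n-m$. Put $E=E_{\min(m,n-m)}$ and*
$$\mathcal R(\rho)=F_n(t,\rho)-F_m(t,\rho')-F_{n-m}(t,\rho'').$$
*Then*
$$|H_n(\xi,\rho)-H_m(\xi',\rho')-H_{n-m}(\xi'',\rho'')|\le CE,\qquad |\mathcal R|+\sum_l\Big|\frac{\partial\mathcal R}{\partial\rho_l}\Big|\le CE .$$

**Proof.** Multiply by $\tau$ those entries of $\mathsf A$ that join the two blocks. Their absolute values sum to at most $CE$. At $\tau=0$, both $H_n$ and $F_n$ split exactly, because $\mathsf A$ is a Toeplitz matrix.

In (4), a variation of $\mathsf A_{jk}$ acts like a variation of $\rho_j$ multiplied by $-x_k$. Including the explicit dependence of the determinant, we get
$$Y_{jk}:=\frac{\partial H_n}{\partial\mathsf A_{jk}}=-v_jx_k-\varepsilon(JG)_{kj}.$$
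By locality, $\sup|Y_{jk}|+\sum_l\sup|\partial_lY_{jk}|\le C$. Therefore
$$\sup|\partial_\tau H_n|+\sum_l\sup|\partial_l\partial_\tau H_n|\le CE .$$
Now $\partial_\tau F_n=-t\,\mathbb E\,\partial_\tau H_n$, and
$$\frac{\partial}{\partial\rho_l}\partial_\tau F_n=-t\,\mathbb E\,\frac{\partial}{\partial\rho_l}\partial_\tau H_n+t^2\,\mathrm{Cov}(\partial_\tau H_n,v_l).$$
By Lemma 3.2, the absolute values of these expressions sum over $l$ to at most $CE$. Integration over $\tau\in[0,1]$ completes the proof. $\square$

**Lemma 3.4.** *Put $f_n(\delta)=F_n(t,(\delta,\dots,\delta))$. The pressure $p(t,\delta)=\lim f_n(\delta)/n$ exists, is independent of $\nu$ and $B_m$, and satisfies $|f_n-np|\le CE_n$.*

*If $\mu>1$, then $f_n/n\to p$ in $C^2$ as a function of $\delta$, the derivative $p_{\delta\delta}$ is Lipschitz in $\delta$, and $|f_n'-np_\delta|\le C$.*

**Proof.** Repeated use of Lemma 3.3 gives $|f_{nm}-mf_n|\le CmE_n$. Hence
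$$|f_n/n-f_m/m|\le C(E_n/n+E_m/m).$$
This proves the first assertion. The gradient bound in Lemma 3.3 gives the same estimate for $f_n'$.

Let $\mu>1$ and $V=\partial_\delta H_n=\sum_kv_k$. Then
$$f_n'=-t\,\mathbb EV,\qquad f_n''=-t\,\mathbb E\,\partial_\delta V+t^2\,\mathrm{Var}\,V,\tag{8}$$
$$f_n'''=-t\,\mathbb E\,\partial_\delta^2V+3t^2\,\mathrm{Cov}(\partial_\delta V,V)-t^3\,\mathbb E(V-\mathbb EV)^3 .$$
By Lemmas 3.1 and 3.2, every term except the last is at most $Cn$ in absolute value.

For the last term, put $\tilde v=v-\mathbb Ev$ and take $j\le k\le l$. We have
$$\mathbb E\,\tilde v_j\tilde v_k\tilde v_l=\mathrm{Cov}(v_j,\tilde v_k\tilde v_l)=\mathrm{Cov}(\tilde v_j\tilde v_k,v_l).$$
Lemma 3.2 bounds its absolute value by $C\min(\omega_{k-j},\omega_{l-k})$. The sum over all triples is at most $Cn\sum_{d\ge0}(2d+1)\omega_d\le Cn$, since $\mu>1$.

Thus $|f_n''|+|f_n'''|\le Cn$, and the Arzelà–Ascoli theorem gives the remaining assertions. $\square$

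## 4 Trapped Set for $0<\mu<3$

If $Z_1\in S_n$, then (2) gives $|\varphi(Z_k)|\le C\varepsilon$ for $k\le n$. So each such $Z_k$ lies in the image of a unique branch $h_{\xi_k}$. Let $I_\xi$ be the set of points of $S_n$ with itinerary $\xi=\xi_1\dots\xi_n$. As an argument of $H_n$ or $F_n$, the letter $r$ stands for $(r_1,\dots,r_n)$.

**Lemma 4.1.** *For every word $\xi$ of length $n$, the set $I_\xi$ is a compact interval, and $Z_{n+1}$ maps it diffeomorphically onto $W$. On this interval,*
$$\log\Big|\frac{dZ_{n+1}}{dZ_1}\Big|=H_n(\xi,r)+O(E_n).\tag{9}$$
*The lengths of the subintervals $I_{\xi i}$, and the distances between them, are at least $|I_\xi|e^{-O(E_n)}$.*

**Proof.** Prescribe $Z_{n+1}=y\in W$. The first $n$ equations (2) become (4), with $x_k=Z_k$ and
$$\rho_k=r_k+e_kx_1-y\,\mathbf 1_{k=n}.$$
Although $\rho$ now depends on $x_1$, the system is still a contraction. It has one solution for each $y$.

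The Jacobian matrix of the equations $K\varphi(x_k)-(\mathsf Ax)_k+\rho_k=0$ is
$$M^e=M+e\,\iota^\top,\qquad M=K(I-\varepsilon\mathsf AJ)J^{-1},$$
where $\iota$ is the first coordinate vector. We have $|\det M|=e^{H_n(\xi,\rho)}$ and
$$\det M^e/\det M=1+\varepsilon(JGe)_1=1+O(\varepsilon).$$
Deleting the last row and first column of $M^e$ leaves a triangular matrix with diagonal entries $-1$. Cramer's rule therefore gives $|dx_1/dy|=|\det M^e|^{-1}$.

Since $\sum_k|\rho_k-r_k|=O(E_n)$ and $|v_k|\le C\varepsilon$, we obtain (9). Consequently
$$|I_\xi|=e^{-H_n(\xi,r)+O(E_n)}.\tag{10}$$
The bound on the lengths follows from (10) and Lemma 3.3. The images of the $I_{\xi i}$ under $Z_{n+1}$ lie within $C\varepsilon$ of distinct zeros of $\varphi$. Together with (9), this gives the bound on the distances. $\square$

By (5), the function $p(t,0)$ is continuous and strictly decreasing in $t$, with $p(0,0)=\log q$ and $p(1,0)<0$. Define $D\in(0,1)$ and $\varkappa>0$ by
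$$p(D,0)=0,\qquad \varkappa=-p(1,0).$$
Neither number depends on $\nu$ or $B_m$. Formula (5) also gives
$$\frac{\log q}{\chi_+}\le D\le\frac{\log q}{\chi_-},\qquad \varkappa=\log K-\log\sum_i|\varphi'(\bar x_i)|^{-1}+O(\varepsilon).$$

**Theorem 4.1.** *Let $0<\mu<3$ be non-integer and $K\ge K_0$. The following holds for every $\nu\in[0,1]$.*

1. *The itinerary is a homeomorphism of $\mathcal C$ onto $\{1,\dots,q\}^{\mathbb N}$.*
2. *Two trapped orbits with the same itinerary, for any two admissible choices of $\nu$ and $B_m$, satisfy $Z_n-Z_n'\to0$. They have the same upper and lower Lyapunov exponents, and these lie in $[\chi_-,\chi_+]$.*
3. *$P_n=e^{-\varkappa n+o(n)}$ and $\dim_H\mathcal C=D$.*

**Proof.** The intervals $I_\xi$ are nested, disjoint within each generation, and exponentially short. This proves 1.

For two orbits with the same itinerary, (2) gives
$$|Z_n-Z_n'|\le C\varepsilon\sum_{j=0}^n|a_j|\,|Z_{n+1-j}-Z'_{n+1-j}|+o(1).$$
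Taking upper limits shows that $Z_n-Z'_n\to0$. Since $r_k\to0$ and $|v_k|\le C\varepsilon$, we have $H_n(\xi,r)=H_n(\xi,0)+o(n)$. Together with (9) and (5), this proves 2.

By (10) and Lemma 3.4,
$$\sum_{|\xi|=n}|I_\xi|^t=e^{F_n(t,r)+O(E_n)}=e^{np(t,0)+o(n)}.\tag{11}$$
The case $t=1$ gives the escape rate. The case $t>D$ gives $\dim_H\mathcal C\le D$.

For the lower bound, take the probabilities proportional to $e^{-DH_{n'}(\xi,r)}$ on words of length $n'$. Let $\mathfrak m$ be a subsequential limit as $n'\to\infty$, viewed as a measure on $\mathcal C$. Applying Lemma 3.3 with a cut after $n$ letters gives
$$\mathfrak m(I_\xi)=|I_\xi|^D\,e^{-F_n(D,r)+O(E_n)}\qquad(|\xi|=n).\tag{12}$$
In particular, $\mathfrak m$ has no atoms.

Let $X\subset\mathcal C$ have at least two points. Let $I_\xi$ be the smallest coding interval containing $X$, and put $n=|\xi|$. By Lemma 4.1, $\operatorname{diam}X\ge|I_\xi|e^{-O(E_n)}$. Thus the outer measure of $X$ satisfies
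$$\mathfrak m(X)\le(\operatorname{diam}X)^D\,e^{-F_n(D,r)+O(E_n)}.\tag{13}$$
As $\operatorname{diam}X\to0$, we have $n\to\infty$ and $n=O(\log(1/\operatorname{diam}X))$. Since $F_n(D,r)=o(n)$, the mass distribution principle gives $\dim_H\mathcal C\ge D$. $\square$

## 5 Survival Law for $\mu>1$

Let $\mathcal H^D$ be the $D$-dimensional Hausdorff measure. Let $\mathcal N(\eta)$ be the least number of intervals of length $\eta$ that cover $\mathcal C$. Put
$$\Theta(\eta)=\log\big(\eta^D\mathcal N(\eta)\big),\qquad \Psi_n=\sum_{k=1}^np(D,r_k).$$
A bi-Lipschitz bijection between subsets of the line changes $\Theta$ by a bounded amount.

**Theorem 5.1.** *Let $1<\mu<3$ be non-integer, $K\ge K_0$ and $\nu\in[0,1]$. Then*
$$P_n\asymp\exp\sum_{k=1}^np(1,r_k),\qquad \mathcal H^D(\mathcal C)\asymp\liminf_{n\to\infty}e^{\Psi_n}.\tag{14}$$
*The second relation includes the values $0$ and $\infty$. Up to a bounded error, $\Theta(\eta)$ lies between the minimum and maximum of $\Psi_n$ over*
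$$\frac{\log(1/\eta)}{\chi_+}-O(1)\le n\le\frac{\log(1/\eta)}{\chi_-}+O(1).\tag{15}$$

**Proof.** We first prove
$$F_n(t,r)=\sum_{k=1}^np(t,r_k)+O(1).\tag{16}$$
Let $\rho^{(k)}=(r_1,\dots,r_k,r_k,\dots,r_k)$, of length $n$. The vectors $\rho^{(k)}$ and $\rho^{(k+1)}$ agree in their first $k$ entries. Their remaining entries are constant, equal to $r_k$ and $r_{k+1}$ respectively.

Apply Lemma 3.3 with a cut after $k$ letters. Its gradient bound, followed by the estimate for $f_n'$ in Lemma 3.4, gives
$$\begin{aligned}F_n(t,\rho^{(k+1)})-F_n(t,\rho^{(k)})&=f_{n-k}(r_{k+1})-f_{n-k}(r_k)+O(|r_{k+1}-r_k|)\\&=(n-k)\big[p(t,r_{k+1})-p(t,r_k)\big]+O(|r_{k+1}-r_k|).\end{aligned}$$
Also $F_n(t,\rho^{(1)})=np(t,r_1)+O(1)$. By (3), the series $\sum|r_{k+1}-r_k|$ converges. Summation by parts over $1\le k<n$ gives (16).

Since $E_n$ is bounded, (11) and (16) give the formula for $P_n$. They also give the upper bound for $\mathcal H^D(\mathcal C)$.

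For the lower bound, cover $\mathcal C$ by subsets $X_i$ of diameter at most $\eta$. By (13) and (16),
$$\sum_i(\operatorname{diam}X_i)^D\ge c\inf_{n\ge n(\eta)}e^{\Psi_n},$$
where $c>0$ and $n(\eta)\to\infty$ as $\eta\to0$. This proves (14).

Finally, consider the maximal coding intervals of length at most $\eta$. They are disjoint, cover $\mathcal C$, and each meets $\mathcal C$. By Lemma 4.1 their lengths are comparable to $\eta$, so their number is comparable to $\mathcal N(\eta)$. By (5) and (10), their generations satisfy (15). Summing (12) over them gives
$$1\asymp\eta^D\sum_\xi e^{-\Psi_{|\xi|}},$$
which proves the assertion about $\Theta$. $\square$

## 6 Example: Logistic Map for $1<\mu<3$

Take $\Phi[Z]=Z-\lambda Z(1-Z)$, as in [6]. After rescaling $Z$ and the initial data by $\lambda/(\lambda-1)$, we obtain (1) with
$$\varphi(x)=x(1-x),\qquad K=(\lambda-1)T^\mu/\Gamma(\mu).$$
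We use the window $W=[-1,2]$.

**Theorem 6.1.** *Let $1<\mu<3$ be non-integer and $K\ge K_0$. Then $\mathcal C$ is the set of all initial values with bounded orbits.*

*If $\nu b_{N-1}=0$, then $P_n\asymp e^{-\varkappa n}$ and $0<\mathcal H^D(\mathcal C)<\infty$.*

*If $\nu b_{N-1}\neq0$, then*
$$\log P_n=-\varkappa n-\frac{c_1\beta}{\alpha}\,n^{\alpha}+O\Big(\sum_{k\le n}k^{2\alpha-2}\Big),\qquad c_1=\frac2K+O(\varepsilon^2),\tag{17}$$
*where $c_1$ is independent of $\nu$. In this case $\mathcal H^D(\mathcal C)=0$ for $b_{N-1}>0$, and $\mathcal H^D(\mathcal C)=\infty$ for $b_{N-1}<0$.*

*For fixed $\mu$ and $K$, trapped sets with $b_{N-1}\ne0$ and different values of $\nu$ are never bi-Lipschitz equivalent.*

**Proof.** Suppose $M=\sup|Z_n|<\infty$. By (2),
$$M^2-M\le\sup_n|\varphi(Z_n)|\le C\varepsilon(M+1).$$
Hence $M\le2$ and $|\varphi(Z_n)|\le C\varepsilon$, so the orbit stays in $W$.

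Since $(\varphi')^2=1-4\varphi$, both branches have $\ell_i(u)=\frac12\log(1-4u)$. Formula (6) gives $v_k=2\varepsilon+O(\varepsilon^2)$. By (8),
$$p_\delta(t,0)=-t\big(2\varepsilon+O(\varepsilon^2)\big)<0\qquad(t>0).$$

If $\nu b_{N-1}=0$, then $\beta=0$ and $\sum|r_k|<\infty$ by (3). Theorem 5.1 gives the stated conclusions, and $\Theta$ is bounded.

Otherwise, Taylor's formula and (3) give
$$\sum_{k\le n}p(t,r_k)=np(t,0)+p_\delta(t,0)\frac{\beta}{\alpha}n^\alpha+O\Big(\sum_{k\le n}k^{2\alpha-2}\Big).$$
The error is $o(n^\alpha)$. Taking $t=1$ proves (17). Taking $t=D$ gives the Hausdorff measure, since $\beta$ has the sign of $b_{N-1}$.

Theorem 5.1 also gives $|\Theta(\eta)|\asymp(\log(1/\eta))^\alpha$ for small $\eta$. Thus $\alpha$, and hence $\nu$, is a bi-Lipschitz invariant of $\mathcal C$. $\square$

## 7 Example: Standard Map for $1<\mu<3$

Let $\Phi$ be a positive multiple of $\sin Z$, so that $\varphi(x)=-\sin x$. Take $W=[-L,L]$ with $L>\pi$ and $L\notin\pi\mathbb Z$. Here the first-order effect of the forcing cancels by symmetry.

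**Theorem 7.1.** *Let $1<\mu<3$ be non-integer, $K\ge K_0$ and $b_{N-1}\ne0$. Put*
$$\nu_c=\frac1{2(N-\mu)} .$$
*There is a constant $c_2=(1+O(\varepsilon))/(2K^2)$, independent of $\nu$, for which the following laws hold.*

| Type | Survival probability $P_n$ | $\mathcal H^D(\mathcal C)$ | $\Theta(\eta)$ as $\eta\to0$ |
|---|---|---|---|
| $\nu<\nu_c$ | $\asymp e^{-\varkappa n}$ | positive and finite | bounded |
| $\nu=\nu_c$ | $\asymp n^{c_2\beta^2}e^{-\varkappa n}$ | infinite | $\asymp\log\log(1/\eta)$ |
| $\nu>\nu_c$ | $\exp\!\Big(-\varkappa n+\dfrac{c_2\beta^2+o(1)}{2\alpha-1}\,n^{2\alpha-1}\Big)$ | infinite | $\asymp(\log(1/\eta))^{2\alpha-1}$ |

**Proof.** The reflection $(x,\rho)\mapsto(-x,-\rho)$ permutes the letters and preserves $H_n$. Hence $p(t,\delta)$ is even in $\delta$.

Every branch has $\ell_i(u)=\frac12\log(1-u^2)$. The vector $u/\varepsilon=\mathsf Ax-\rho$ is local. By (6), so are $w/\varepsilon$ and $v/\varepsilon^2$. Lemma 3.2 then gives $\mathrm{Var}\,V\le Cn\varepsilon^4$.

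Next, $\partial_\delta u_j=-\varepsilon+O(\varepsilon^2)$ and $\ell_i''(u_j)=-1+O(\varepsilon^2)$. Differentiating (6), we obtain
$$\partial_\delta w_j=\varepsilon+O(\varepsilon^2),\qquad \partial_\delta v_j=-\varepsilon^2+O(\varepsilon^3).$$
By (8) and Lemma 3.4,
$$p_{\delta\delta}(t,0)=t\varepsilon^2\big(1+O(\varepsilon)\big)>0\qquad(t>0).$$

Since $p_{\delta\delta}$ is Lipschitz, Taylor's formula and (3) give
$$\sum_{k\le n}p(t,r_k)=np(t,0)+\frac{\beta^2}2\,p_{\delta\delta}(t,0)\sum_{k\le n}k^{2\alpha-2}+O\Big(\sum_{k\le n}k^{3\alpha-3}\Big).$$
The error is bounded for $\alpha\le1/2$, and it is $o(n^{2\alpha-1})$ for $\alpha>1/2$. The sum $\sum_{k\le n}k^{2\alpha-2}$ has three regimes:

- it is bounded for $\alpha<1/2$;
- it equals $\log n+O(1)$ for $\alpha=1/2$;
- it is asymptotic to $n^{2\alpha-1}/(2\alpha-1)$ for $\alpha>1/2$.

Theorem 5.1, with $t=1$ and $t=D$, now gives the table, with $c_2=p_{\delta\delta}(1,0)/2$. $\square$

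The threshold $\nu_c$ lies strictly between $0$ and $1$ exactly when $\mu\in(1,3/2)\cup(2,5/2)$. For example, $\nu_c=2/3$ when $\mu=5/4$.

## 8 Conclusion

For strong kicks, the type of the Hilfer derivative does not affect the symbolic dynamics, Lyapunov exponents, dimension or escape rate of the trapped orbits. For orders above one, it determines the next term of the survival law and the Hausdorff measure of the trapped set. When $b_{N-1}\neq0$, the type can be recovered from the geometry of the logistic trapped set. For the standard map, the passage from the Riemann–Liouville to the Caputo derivative can cross a sharp transition at $\nu=1/(2(N-\mu))$.

These results concern chaotic transients at large $K$. The part of the question in [6] that concerns strange attractors at moderate $K$ is not settled here. Orders $\mu\ge3$ are also not covered: the function $U$ vanishes at $z=-1$ when $\mu=3$, and the reduction of Theorem 2.1 then fails.
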